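\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{{\bf A negative diagonal removes all spurious attractors\\ of the projection network at any load}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The network with connection matrix $P-\gamma I$ is studied, where $P$ projects onto the span of $p\approx\alpha n$ random patterns. For every load $0<\alpha<1$ an explicit number $\gamma_*(\alpha)<1$ is found with the following property. If $\gamma_*<\gamma<1$, then with probability tending to one the patterns and their negatives are the only fixed points, each of them corrects a linear number of errors, and the random sequential dynamics has no other attractors. At small load $\gamma_*\sim\frac\alpha2\ln\frac1\alpha$, which is optimal up to the logarithm.
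\end{abstract}

\section{Introduction}

Consider $n$ spins $\sigma_i=\pm1$ coupled by a symmetric matrix $J$. Spin $i$ is {\sl unstable} in the state $\sigma$ if $\sigma_i(J\sigma)_i<0$. A step of the {\sl parallel dynamics} reverses all unstable spins. A step of the {\sl random sequential dynamics} picks one spin uniformly at random and reverses it if it is unstable. The states without unstable spins form the set $FP(J)$ of {\sl fixed points}.

The memorized patterns $\xi^{(1)},\ldots,\xi^{(p)}$ are the columns of an $n\times p$ matrix $X$ of independent uniform signs. We let $n\to\infty$ and $p/n\to\alpha$, where the {\sl load} $\alpha$ lies in $(0,1)$. Let $P$ be the orthogonal projection onto the span of the patterns~\cite{PGD}, and let
\[
J=P-\gamma I,\qquad u_i(\sigma)=\sigma_i(P\sigma)_i. \tag{1}
\]
Spin $i$ is then unstable exactly when $u_i(\sigma)<\gamma$. The $2p$ states $\pm\xi^{(l)}$ have all $u_i=1$, so they are fixed points for $\gamma\le1$. Any other fixed point is {\sl spurious}. The energy is $E(\sigma)=-\frac1n\,\sigma\cdot P\sigma$. We ask whether some $\gamma$ leaves no spurious fixed point while the patterns still attract.

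Kanter and Sompolinsky~\cite{KS} found that deleting the diagonal of $P$, which corresponds to $\gamma\approx\alpha$, enlarges the basins of attraction. A partial deletion was studied in~\cite{GR}. Calculations of the mean number of fixed points~\cite{KA,CDL} predict that exponentially many spurious ones remain at zero diagonal. Litinsky~\cite{Lit} proved that at zero diagonal the fixed points are the local minima of the energy, and that lowering the diagonal can only remove fixed points. He proposed to eliminate the spurious ones in this way, and warned that limit cycles may appear.

Applied to the patterns, the prescription of~\cite{Lit} gives $\gamma=1$. The fixed points are then the sign vectors in the span of the patterns. With high probability these are only the $\pm\xi^{(l)}$. This was proved by Odlyzko~\cite{Odl} for $p\le n-10n/\ln n$, by Kahn, Koml\'os and Szemer\'edi~\cite{KKS} for $p\le n-C$, and recently by Xie~\cite{Xie} for $p\le n-1$. However, $(P-I)\xi^{(l)}=0$, so at $\gamma=1$ a pattern is fixed only because every spin is in a tie. We know of no earlier proof that spurious fixed points are absent for a fixed $\gamma<1$ at a positive load. For spin glasses with independent couplings, where there are no patterns to preserve, the largest attainable stability is studied in~\cite{DGZ,MSS}.

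To state our result, put
\[
D(q)=\alpha\ln\frac\alpha q+(1-\alpha)\ln\frac{1-\alpha}{1-q},
\]
let $q_*$ be the unique root of $D(q)=\ln4$ in $(\alpha,1)$, and define
\[
\gamma_*(\alpha)=q_*-\sqrt{3q_*(1-q_*)}. \tag{2}
\]
Jensen's inequality gives $4=e^{D(q_*)}\le1+(q_*-\alpha)^2/(q_*(1-q_*))$, and hence
\[
\alpha\le\gamma_*<q_*<1. \tag{3}
\]
We prove that {\sl for every load and every $\gamma$ in $(\gamma_*,1)$ the network has no spurious fixed points, corrects a linear number of errors, and has no other attractors under the random sequential dynamics.}

The second section treats the states near the patterns. The third contains the main result, Theorem 2, on the elimination of the spurious fixed points. In the fourth we exclude the other attractors and estimate how far $\gamma_*$ can be from the best value.

{\bf Notations.} We write $\M=\{\pm\xi^{(1)},\ldots,\pm\xi^{(p)}\}$, and $d(\sigma)$ is the Hamming distance from $\sigma$ to $\M$. The rows of $X$ are $x_i$. For an index set $S$, the vector $y_S$ agrees with $y$ on $S$ and vanishes elsewhere, and $P_{SS}$ is the principal submatrix. Norms are Euclidean or operator norms unless marked. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. ``W.h.p.'' means with probability tending to one.

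Besides textbook inequalities we use three estimates, whose constants are absolute. In the first two, $A$ is an $N\times k$ matrix of independent uniform signs and $N\ge k$.

(A) With probability at least $1-2e^{-cy^2}$, all singular values of $A$ are within $C\sqrt k+y$ of $\sqrt N$ \cite[Theorem 5.39]{Ver}.

(B) The least singular value of $A$ is at most $y(\sqrt N-\sqrt{k-1})$ with probability at most $(Cy)^{N-k+1}+e^{-cN}$ \cite[Theorem 1.1]{RV1}.

(C) If the coordinates of $z$ are independent and centred, with variance $1$ and subgaussian norm at most an absolute constant, then for every matrix $Q$ \cite[Theorem 1.1]{RV2}
\[
\Prob\big(|z\cdot Qz-{\rm tr}\,Q|>y\big)\le2\exp\big(-c\min\{y^2/\|Q\|_{HS}^2,\ y/\|Q\|\}\big).
\]

\section{On the vicinity of the memorized patterns}

{\bf Lemma 1}

There is $a=a(\alpha)>0$ such that the following statements hold w.h.p.

{\bf 1.} $a\sqrt n\|m\|\le\|Xm\|\le a^{-1}\sqrt n\|m\|$ for all $m$, and $\det X^TX\le n\cdot n!/(n-p)!$. Every submatrix of $X$ with at most $n^{5/6}$ rows and at most $n^{5/6}$ columns has norm at most $n^{0.45}$.

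{\bf 2.} Given $\eps>0$, we have $\|P_{SS}-\alpha I\|\le\eps$ for all $S$ with $|S|\le\rho n$, where $\rho=\rho(\alpha,\eps)>0$. In particular $P_{ii}=\alpha+o(1)$ uniformly in $i$.

{\bf 3.} $|P_{ij}|\le n^{-1/4}$ for all $i\ne j$, and $|P_{ij}|<n^{-0.6}$ for at most $n^{1.95}$ pairs $(i,j)$.

{\sl The proof of Lemma 1:} Let $G_S=\sum_{i\notin S}x_ix_i^T$. By (A), (B) and a union bound, there are $a,\rho_0>0$ such that w.h.p.
\[
a^2nI\le G_S\le a^{-2}nI \tag{4}
\]
for all $|S|\le\rho_0n$. The case $S=\emptyset$ is the first claim. The Cauchy--Binet formula gives $\Ex\det X^TX=\binom np\,p!$, and Markov's inequality gives the second claim. The third follows from (A) with $y=n^{0.44}$, because there are $e^{O(n^{5/6}\ln n)}$ submatrices.

Let $A$ consist of the rows $x_i$, $i\in S$, and put $W=AG_S^{-1}A^T$. Then
\[
P_{SS}=A(G_S+A^TA)^{-1}A^T=I-(I+W)^{-1}. \tag{5}
\]
Condition on a $G_S$ satisfying (4). For a unit vector $y$, apply (C) to $z=A^Ty$. It shows that $|y\cdot Wy-{\rm tr}\,G_S^{-1}|\le\eps$ except with probability $2e^{-c\eps^2n}$. Take a union bound over $S$ and over a $\frac14$-net of at most $9^{|S|}$ vectors $y$. For small $\rho$ we obtain, w.h.p., $\|W-({\rm tr}\,G_S^{-1})I\|\le2\eps$ for all $|S|\le\rho n$.

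The matrix $G_S^{-1}-G_\emptyset^{-1}$ is positive semidefinite, of rank at most $|S|$ and norm at most $1/(a^2n)$. So its trace is at most $\rho/a^2$, which we may assume is below $\eps$. By (5), every $P_{SS}$ is therefore within $3\eps$ of $\beta I$, with one and the same number $\beta$. One-point sets and ${\rm tr}\,P=p$ give $|\beta-p/n|\le3\eps$. Renaming $\eps$ proves item 2.

For $S=\{i,j\}$, formula (5) gives $P_{ij}=W_{ij}/\det(I+W)$, and $1\le\det(I+W)\le C$ by (4). Here $W_{ij}=x_i\cdot y$ with $y=G_S^{-1}x_j$, and $c\le\sqrt n\|y\|\le C$. By Hoeffding's inequality, $|W_{ij}|\le n^{-1/4}$ and $\|y\|_\infty\le n^{-3/4}$ except with probability $Cne^{-c\sqrt n}$. For such $y$, the Berry--Esseen theorem in the variable $x_i$ bounds the probability of $|W_{ij}|<Cn^{-0.6}$ by $Cn^{-0.1}$. A union bound and Markov's inequality give item 3. The Lemma is proved.

\vskip 5mm
{\bf Theorem 1}

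{\bf 1.} Let $2\alpha-1<\gamma<1$. There is $\rho>0$ such that w.h.p. the following holds for each $\xi\in\M$ and each state differing from $\xi$ on a set $S$ with $0<|S|\le\rho n$. More than half of the spins of $S$ are unstable, and one parallel step more than halves the distance to $\xi$. So the parallel dynamics reaches $\xi$ in at most $\lceil\log_2n\rceil$ steps.

{\bf 2.} If $\gamma<2\alpha-1$, then w.h.p. all states with $d(\sigma)=1$ are fixed points.

{\sl The proof of Theorem 1:} Write $\sigma=\xi-2\xi_S$ and $e=(P-\alpha I)\xi_S$. Then
\[
u_i(\sigma)=\begin{cases}2\alpha-1+2\xi_ie_i,&i\in S,\\ 1-2\xi_ie_i,&i\notin S.\end{cases} \tag{6}
\]
Put $b=\frac12\min\{1-\gamma,\ \gamma+1-2\alpha\}$. A spin with $|e_i|<b$ is unstable if it lies in $S$ and stable otherwise. So it suffices to show that fewer than $|S|/2$ spins have $|e_i|\ge b$. If not, let $S'$ consist of $\lceil|S|/2\rceil$ of them, and put $U=S\cup S'$. Then
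\[
b^2|S|/2\le\|e_{S'}\|^2\le\|P_{UU}-\alpha I\|^2|S|.
\]
For small $\rho$ this contradicts item 2 of Lemma 1 with $\eps=b/2$.

If $|S|=1$, then $\max_i|e_i|=o(1)$ by Lemma 1, and (6) gives item 2. The Theorem is proved.

For $\gamma=0$ this gives the loss of error correction at $\alpha=1/2$ that was found in~\cite{KS}.

{\bf Remark.} Distant states cannot be removed on the basis of their energy alone. Theorem 2 of~\cite{Lit} asserts that a diagonal can always be chosen to retain exactly the local minima below a given energy, but this fails in general. A chain of four spins with couplings $2,1,2$ has local minima of two energies, low and high. For two uncoupled copies of the chain, the fixed points form a product set whatever the diagonal. So one cannot retain the pairs (low, high) and (high, low) without retaining (high, high). The next section uses the randomness of the patterns instead.

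\section{On the elimination of the spurious fixed points}

{\bf Theorem 2}

Let $0<\alpha<1$ and $\gamma>\gamma_*(\alpha)$.

{\bf 1.} For every $\rho>0$ there is $\theta>0$ such that w.h.p. every state with $d(\sigma)\ge\rho n$ has more than $\theta n$ unstable spins.

{\bf 2.} If also $\gamma<1$, then w.h.p. $FP(P-\gamma I)=\M$.

\vskip 3mm
The idea is a comparison of volumes. At a fixed point, no coordinate of $h=P\sigma$ lies in $(-\gamma,\gamma)$. On the set of such vectors the shift $h\mapsto h-\gamma\,{\rm sign}\,h$ is injective and preserves volume. So the fields of all $2^n$ states can be packed into a single ball, and the sum over states costs nothing.

To use this for sign matrices we count states by a smoothed Kac--Rice formula, and we treat the few large coefficients of $P\sigma$ in the basis of the patterns separately. This splitting is in the spirit of~\cite{RV1}. Two lemmas are needed. The first is a qualitative form of the Friedgut--Kalai--Naor theorem~\cite{FKN} for a random sample of the cube.

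\vskip 5mm
{\bf Lemma 2}

For every $\rho>0$ there is $\kappa>0$ such that w.h.p. $\|\sigma-Xm\|>\kappa\sqrt n$ whenever $d(\sigma)\ge\rho n$ and $m$ has at most $n^{5/6}$ nonzero coordinates.

{\sl The proof of Lemma 2:} Suppose $\|\sigma-Xm\|\le\kappa\sqrt n$ with $\kappa\le1$. Then $\|m\|\le2/a$. Round the coordinates of $m$ towards zero to multiples of $n^{-2}$. This changes $Xm$ by $o(1)$ and leaves $e^{o(n)}$ possible vectors $m$.

For each of them the variables $Y_i=(|m\cdot x_i|-1)^2$ are independent and nonnegative, with $\Ex Y_i^2\le C$. The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
\[
\Prob\Big(\frac1n\sum_iY_i\le\Ex Y_1-\kappa^2\Big)\le e^{-c\kappa^4n}.
\]
So w.h.p. this event occurs for none of the rounded vectors. Our $m$ has $\sum_iY_i\le2\kappa^2n$, and therefore $\Ex Y_1\le3\kappa^2$.

Put $f=(m\cdot x)^2-1$, where $x$ is a uniform sign vector. Then $\Ex|f|\le C\kappa$ by Cauchy--Schwarz, and $\Ex|f|^3\le C$ by Khinchin's inequality. Hence
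\[
C\sqrt\kappa\ge\Ex f^2\ge(\|m\|^2-1)^2+2\|m\|^2(\|m\|^2-\|m\|_\infty^2).
\]
As $\kappa\to0$, this forces $m$ arbitrarily close to a signed coordinate vector. By item 1 of Lemma 1, $d(\sigma)<\rho n$ once $\kappa$ is small. The Lemma is proved.

\vskip 3mm
As in Esseen's smoothing method, we use a kernel with a compactly supported Fourier transform. The probability density
\[
\psi(y)=\frac3{8\pi}\Big(\frac{\sin(y/4)}{y/4}\Big)^4
\]
is less than $1$ and has variance $12$, and its Fourier transform vanishes outside $[-1,1]$. For a vector $y$ of any dimension put $\Psi(y)=\prod_i\eps^{-1}\psi(y_i/\eps)$.

\vskip 5mm
{\bf Lemma 3}

Fix $C$ and $0<\eta\le\eps\le1$. Let $Z$ be an $n\times k$ matrix of independent uniform signs, with $p-Cn^{4/5}\le k\le p$. Let the vectors $m'\in\mathbb R^k$, $w,r\in\mathbb R^n$ and the index set $B$ be nonrandom, with
\[
\|m'\|_\infty\le n^{-2/5},\qquad|B|\le Cn^{4/5},\qquad|w_i|,|r_i|\le n^{1/10}\ \mbox{ for }i\notin B.
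\]
Suppose that $\lambda$ and the numbers
\[
\mu=\|m'\|,\qquad t=\|w\|/\sqrt n,\qquad R=\|r_{B^c}\|/\sqrt n \tag{7}
\]
lie in $[0,C]$. Then, uniformly in these data,
\[
\begin{split}
&\Ex\Big[{\bf 1}\{\|Zm'-w\|\le7\eps\sqrt n\}\,\Psi(Zm'-w)\,\Psi(Z^Tr/\sqrt n)\Big]\\
&\qquad\le\frac{e^{n\Phi+o(n)}}{[2\pi(\mu^2+\eta^2)]^{n/2}\,[2\pi(R^2+\eta^2)]^{p/2}},
\end{split} \tag{8}
\]
where $\Phi=\eta^2/\eps^2+7\eps\lambda t-\lambda t^2+\lambda^2t^2\mu^2/2$.

{\sl The proof of Lemma 3:} The indicator is at most $\exp(\lambda w\cdot Zm'-\lambda t^2n+7\eps\lambda tn)$. Also
\[
\Ex e^{\lambda w\cdot Zm'}=\prod_{i,l}\cosh(\lambda w_im'_l)\le e^{n\lambda^2t^2\mu^2/2}.
\]
It remains to bound the mean of the two kernels under the law tilted by $e^{\lambda w\cdot Zm'}$. Under that law the $Z_{il}$ are independent signs with means $\nu_{il}=\tanh(\lambda w_im'_l)$, and $\nu_{il}=o(1)$ for $i\notin B$.

Apply Fourier inversion and bound the factors with $i\in B$ by $1$. The mean is at most
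\[
(2\pi)^{-n-k}\int\prod_{i\notin B}\prod_l\big[1-(1-\nu_{il}^2)\sin^2\varphi_{il}\big]^{1/2}\,dy\,dz,\qquad
\varphi_{il}=y_im'_l+\frac{r_iz_l}{\sqrt n},
\]
where $(y,z)$ runs over the cube $[-1/\eps,1/\eps]^{n+k}$. On this cube $\varphi_{il}=o(1)$ for $i\notin B$, and the form
\[
Q(y,z)=\sum_{i\notin B}\sum_l\varphi_{il}^2=\mu^2\|y_{B^c}\|^2+R^2\|z\|^2+\frac2{\sqrt n}(y\cdot r_{B^c})(z\cdot m')
\]
is $O(n)$. So the integrand is at most $e^{-Q/2+o(n)}$.

Bound the indicator of the cube by $\exp\big(n\eta^2/\eps^2-\eta^2(\|y\|^2+\|z\|^2)/2\big)$ and integrate over the whole space. The form $Q$ is nonnegative. It has the eigenvalue $\mu^2$ with multiplicity at least $n-|B|-1$, on the vectors $(y,0)$ with $y_B=0$ and $y\perp r$. It has the eigenvalue $R^2$ with multiplicity at least $k-1$, on the vectors $(0,z)$ with $z\perp m'$. Hence
\[
\det(Q+\eta^2I)\ge(\mu^2+\eta^2)^n(R^2+\eta^2)^pe^{-o(n)},
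\]
and the Gaussian integral gives (8). The Lemma is proved.

\vskip 5mm
{\sl The proof of Theorem 2:} Item 2 follows from item 1, Theorem 1 and (3). To prove item 1, fix $\gamma_*<\gamma_1<\gamma_2<\gamma$ with $\gamma_1<q_*$. A small $\eps>0$ will be chosen at the end, and $\theta=\eps^2$. The constants $c,C$ do not depend on $\eps$, but the terms $o(n)$ may.

Call a state {\sl bad} if $d(\sigma)\ge\rho n$ and it has at most $\theta n$ unstable spins. Let $N$ be the number of bad states, and let $\Omega$ be the event that item 1 of Lemma 1 and the conclusion of Lemma 2 hold. It is enough to show that $\Ex[N{\bf 1}_\Omega]\to0$.

\vskip 3mm
{\bf 1).} {\sl The counting formula.} On $\Omega$, the linear map
\[
K(m,r)=(Xm+r,\ X^Tr/\sqrt n)
\]
of $\mathbb R^{p+n}$ is invertible, with $|\det K|=n^{-p/2}\det X^TX$. The solution of $K(m^0,r^0)=(\sigma,0)$ has $Xm^0=P\sigma$ and $r^0=\sigma-P\sigma$.

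In dimension $n+p$, Markov's inequality shows that $\Psi$ has mass at least $1/2$ in the ball of radius $7\eps\sqrt n$. A change of variables therefore gives
\[
N\le2n^{-p/2}\det(X^TX)\sum_{\sigma\ \rm bad}\int\Psi(Xm+r-\sigma)\,\Psi(X^Tr/\sqrt n)\,dm\,dr, \tag{9}
\]
where the integral is over the region $\|K(m,r)-(\sigma,0)\|\le7\eps\sqrt n$. In this region, Lemma 1 and the identity
\[
X^TX(m-m^0)=X^T(Xm+r-\sigma)-X^Tr
\]
give $\|m-m^0\|\le C\eps$, and then $\|r-r^0\|\le C\eps\sqrt n$.

For a point of the region let $T=\{l:|m_l|>n^{-2/5}\}$. Let $Z$ consist of the columns of $X$ outside $T$, and let $m'$ be the corresponding part of $m$. Put
\[
v=Xm_T,\qquad h=\sigma-r,\qquad w=h-v,\qquad B=\{i:\max(|w_i|,|r_i|)>n^{1/10}\},
\]
and define $\mu,t,R$ by (7). Note that $Xm+r-\sigma=Zm'-w$. On $\Omega$, for bad $\sigma$ and large $n$, the following conditions hold.

\begin{itemize}
\item[(a)] $\|m\|\le C$; \ $\|r\|,\|v\|,\|w\|\le C\sqrt n$; \ $|T|,|B|\le Cn^{4/5}$; \ $\|v_B\|\le Cn^{0.45}$.
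\item[(b)] $c(t+\eps)\le\mu+\eps\le C(t+\eps)$.
\item[(c)] $\sum_{i\notin B}w_ir_i\ge-C\eps n$.
\item[(d)] $t+R\ge c$.
\item[(e)] $\sigma_ih_i\ge\gamma_2$ for all but $C\eps^2n$ indices $i$.
\end{itemize}

Indeed, (a) and (b) follow from Lemma 1 and $\|Zm'-w\|\le7\eps\sqrt n$. For (c), we have $|w\cdot r|\le|m'\cdot Z^Tr|+C\eps n\le C\eps n$. Moreover $r=\sigma-v-w$ and $\|(\sigma-v)_B\|=o(\sqrt n)$, so
\[
w_B\cdot r_B=w_B\cdot(\sigma-v)_B-\|w_B\|^2\le o(n).
\]
The same two relations give $\|r_B\|\le(t+o(1))\sqrt n$. Hence $\|\sigma-v\|\le(2t+R+o(1))\sqrt n$, and Lemma 2 gives (d). Finally, (e) follows from $\|h-P\sigma\|\le C\eps\sqrt n$.

\vskip 3mm
{\bf 2).} {\sl Averaging over the patterns.} Conditions (a)--(e) do not involve $Z$. In (9) we bound the determinant by Lemma 1. We then forget $\Omega$ and the badness of $\sigma$, and retain only (a)--(e) and the indicator in (8).

There are $e^{o(n)}$ choices of $T$ and $B$. The range of $m_T$ has volume $e^{o(n)}$, and the factors of $\Psi(X^Tr/\sqrt n)$ with $l\in T$ contribute at most $\eps^{-|T|}=e^{o(n)}$. Cut the range of $(\mu,t,R)$ into $O(n^3)$ cubic cells of side $1/n$. Within a cell we may treat $\mu,t,R$ as constants, at the cost of another factor $e^{o(n)}$.

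Fix $T$, $B$, $m_T$, the columns in $T$, and a cell. This fixes $v$. Let $V$ be the sum over all $\sigma$ of the volume of the set of admissible $r$. The range of $m'$ lies in a ball of volume at most $[2\pi e(\mu^2+\eta^2)/p]^{p/2}e^{o(n)}$. By Lemma 3 and Stirling's formula, the contribution of the cell is at most $e^{n\Lambda+o(n)}$, where
\[
\begin{split}
\Lambda={}&\frac1n\ln V+\Phi-\frac\alpha2\ln(e\alpha)-(1-\alpha)\ln(1-\alpha)\\
&-\frac{1-\alpha}2\ln[2\pi(\mu^2+\eta^2)]-\frac\alpha2\ln[2\pi(R^2+\eta^2)].
\end{split} \tag{10}
\]
We may choose $\lambda$ and $\eta$ separately in each cell. It remains to show that $\Lambda\le-c$ uniformly.

\vskip 3mm
{\bf 3).} {\sl Cells with small $t$ or $R$.} Suppose $\min(t,R)\le\delta$, where $\eps\le\delta$. Take $\lambda=0$ and $\eta=\eps$, so that $\Phi=1$. For each $\sigma$, the vector $r$ lies in a ball of radius $t\sqrt n$, and $r_{B^c}$ lies in a ball of radius $R\sqrt n$. The coordinates in $B$ contribute a volume $e^{o(n)}$. Thus $V\le[C(\min(t,R)+\eps)]^n$. By (10), (b) and (d),
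\[
\Lambda\le C+\ln\frac{\min(t,R)+\eps}{(t+\eps)^{1-\alpha}(R+\eps)^\alpha}\le C+\min(\alpha,1-\alpha)\ln(C\delta).
\]
Fix $\delta$ so small that the right side is below $-1$. From now on the constants may depend on $\delta$.

\vskip 3mm
{\bf 4).} {\sl The remaining cells.} Let $t,R>\delta$. For small $\eps$, condition (b) gives $\mu\ge c$. Take $\lambda=\mu^{-2}$ and $\eta=\eps^2$, so that $\Phi\le-t^2/(2\mu^2)+C\eps$. The expression $-\frac{1-\alpha}2\ln\mu^2-t^2/(2\mu^2)$ is largest at $\mu^2=t^2/(1-\alpha)$. Therefore
\[
\Lambda\le\frac1n\ln V-\frac{1-\alpha}2\ln[2\pi e(1-\alpha)t^2]-\frac\alpha2\ln[2\pi e\alpha R^2]+C\eps. \tag{11}
\]

We estimate $V$ by integrating over $h=\sigma-r$. For $s\in[0,1]$ put $\Delta^2=(1-s)^2t^2+s^2R^2$, so that $\Delta^2\ge\delta^2/2$. Since $h-(1-s)v-s\sigma=(1-s)w-sr$, condition (c) gives
\[
\sum_{i\notin B}\big(h_i-(1-s)v_i-s\sigma_i\big)^2\le n(\Delta^2+C\eps).
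\]
Let $\phi$ be the centred normal density with variance $\Delta^2$. By the last inequality and (e), every admissible pair $(\sigma,h)$ satisfies
\[
1\le(2\pi e\Delta^2)^{n/2}e^{C\eps n}\prod_{i\notin B}\phi\big(h_i-(1-s)v_i-s\sigma_i\big)\big({\bf 1}\{\sigma_ih_i\ge\gamma_2\}+\eps\big).
\]
Here the exceptional indices in (e) cost at most $\eps^{-C\eps^2n}\le e^{C\eps n}$. Summing over $\sigma$ and integrating over $h$, we get
\[
V\le(2\pi e\Delta^2)^{n/2}e^{C\eps n}\prod_{i\notin B}(\omega_i+2\eps),\qquad
\omega_i=\Prob(g_i\ge\gamma_2-s)+\Prob(-g_i\ge\gamma_2-s),
\]
where $g_i$ is normal with mean $(1-s)v_i$ and variance $\Delta^2$.

Always $\omega_i\le2$. If $s\le\gamma_1$, the two events are disjoint, and $\omega_i\le\Prob(|g_i|\ge\gamma_2-\gamma_1)\le1$. By (a), at least $n/2$ indices outside $B$ have $|v_i|\le C$, and for these $\omega_i\le1-c$.

Put $q=t^2/(t^2+R^2)$ and
\[
\Gamma(s,q)=\frac{(1-s)^2q+s^2(1-q)}{[(1-\alpha)q]^{1-\alpha}[\alpha(1-q)]^\alpha}
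=\Big(1+\frac{(q-s)^2}{q(1-q)}\Big)e^{-D(q)}. \tag{12}
\]
Substituting the bound for $V$ into (11), we obtain
\[
\Lambda\le\frac12\ln\Gamma(s,q)+C\eps+\begin{cases}-c,&\mbox{if }s\le\gamma_1,\\ \ln2,&\mbox{for every }s.\end{cases} \tag{13}
\]

\vskip 3mm
{\bf 5).} {\sl The choice of the shift.} Since $\alpha<\gamma_1$, we have $\Gamma(\gamma_1,\gamma_1)=e^{-D(\gamma_1)}<1$. Since $\gamma_*<\gamma_1<q_*$, definition (2) gives $\Gamma(\gamma_1,q_*)<(1+3)/4=1$. By continuity, $\Gamma(\gamma_1,q_1)<1$ for some $q_1\in(q_*,1)$. In the first form of (12) the numerator is affine in $q$ and the denominator is concave. Hence $\Gamma(\gamma_1,q)<1$ on the whole interval $[\gamma_1,q_1]$. There are three cases.

If $q\le\gamma_1$, take $s=q$. Then $\Gamma=e^{-D(q)}\le1$, and the first line of (13) applies.

If $\gamma_1<q\le q_1$, take $s=\gamma_1$. Then $\Gamma<1$, and the first line applies again.

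If $q>q_1$, take $s=q$. Then $\frac12\ln\Gamma+\ln2\le\frac12(\ln4-D(q_1))<0$, and the second line applies.

In every case $\Lambda\le-c+C\eps$. For small $\eps$ we conclude that $\Ex[N{\bf 1}_\Omega]\le e^{-cn}$ for large $n$. The Theorem is proved.

\vskip 3mm
{\bf Remark.} Take $\gamma_*<\gamma<1$. By item 1, w.h.p. every state with $d(\sigma)\ge\rho n$ satisfies
\[
E(\sigma)+1=\frac1n\|\sigma-P\sigma\|^2\ge\theta(1-\gamma)^2.
\]
So at every load below one the patterns are not only the unique ground states, as shown in~\cite{Odl,KKS,Xie}. They are also separated from all distant states by an energy gap that does not vanish with $n$.

\section{Sequential dynamics}

{\bf 1).} A negative diagonal allows steps that raise the energy. The absence of spurious fixed points therefore does not by itself exclude a closed set of states in which the network wanders forever. We now show that there is no such set.

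\vskip 5mm
{\bf Theorem 3}

Let $\gamma_*(\alpha)<\gamma<1$. W.h.p., from every state some pattern in $\M$ can be reached by reversing unstable spins one at a time. Consequently, for such $X$, the random sequential dynamics ends in $\M$ almost surely from every initial state.

{\sl The proof of Theorem 3:} The second statement follows from the first because the Markov chain is finite. By Theorem 1 it suffices to reach a state with $d(\sigma)\le\rho n$, where $\rho$ is taken from that theorem. Choose $b>0$ with $\gamma-7b>\gamma_*$. Fix a matrix $X$ for which Lemma 1, Theorem 1, and Theorem 2 with the parameter $\gamma-7b$ hold. Put
\[
f_i(\sigma)=\sum_{j\ne i}P_{ij}\sigma_j,\qquad F_k(\sigma)=\{i:|f_i(\sigma)|\le\gamma-\alpha-kb\}.
\]
Since $u_i=\sigma_if_i+P_{ii}$, a spin in $F_2$ is unstable whichever value it has. The off-diagonal part of $P$ has norm at most $1$. So if $\sigma$ and $\sigma'$ differ in $L$ spins, then $\|f(\sigma)-f(\sigma')\|^2\le4L$, and
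\[
|F_k(\sigma)\setminus F_{k-1}(\sigma')|\le4L/b^2. \tag{14}
\]

{\sl Descent.} A spin with $\sigma_if_i<0$ is unstable, and reversing it lowers the energy. So we can reach a state $\sigma^0$ with all $\sigma^0_if_i\ge0$, and we may assume $d(\sigma^0)>\rho n$. By Theorem 2, more than $\theta n$ of its spins have $u_i<\gamma-7b$. Hence $|F_6(\sigma^0)|\ge\theta n$.

{\sl Reversing a chosen spin.} Let $\sigma$ be any state for which $F=F_4(\sigma)$ has at least $cn$ elements. We claim that, for all but $o(n)$ indices $j$, one can reach the state that differs from $\sigma$ only at $j$.

We have $\|P\sigma\|^2\le n$ and $\|P\sigma_F\|^2\le n$. Together with item 3 of Lemma 1, this shows that all but $o(n)$ indices $j$ satisfy
\[
|u_j(\sigma)|\le n^{0.01},\qquad|(P\sigma_F)_j|\le n^{0.01},\qquad|P_{ij}|\ge n^{-0.6}\ \mbox{ for at least half of the }i\in F.
\]
Fix such a $j$, and put $y_i=\sigma_i\sigma_jP_{ij}$ for $i\in F\setminus\{j\}$. Then $\sum|y_i|\ge cn^{0.4}$ and $|\sum y_i|\le n^{0.01}+1$. So the sum of $y_i$ over $U=\{i:y_i\ge n^{-0.7}\}$ is at least $cn^{0.4}$. Since $\sum y_i^2\le1$, Cauchy--Schwarz gives $|U|\ge cn^{0.8}$.

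By (14) we can successively reverse $\lceil n^{0.72}\rceil$ distinct spins of $U$, each of which belongs to $F_3$ of the current state. Each reversal lowers $u_j$ by at least $2n^{-0.7}$, so spin $j$ becomes unstable. Reverse it. This changes every $f_i$ by at most $2n^{-1/4}<b$. Now restore the auxiliary spins in the opposite order. Each belongs to $F_2$ when its turn comes, so these steps are allowed. The claim follows.

{\sl A route to a pattern.} Let $S$ be the set where $\sigma^0$ and $\xi^{(1)}$ differ, so that $|S|>\rho n$. Give the spins of $S$ independent uniform labels in $[0,1]$. Let $\sigma^\tau$ be obtained from $\sigma^0$ by reversing the spins with labels at most $\tau$. Put $\tau_0=\min\{\theta b^2/16,\rho/8\}$. We show that there is $\theta'>0$ such that, for each fixed $\tau\in[0,1-\tau_0]$,
\[
|F_5(\sigma^\tau)|\ge\theta'n \tag{15}
\]
with probability tending to one over the labels, uniformly in $\sigma^0$.

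For $\tau\le\tau_0$ this follows from (14). For $\tau_0\le\tau\le1-\tau_0$, each $f_i(\sigma^\tau)$ is a sum of independent terms bounded by $n^{-1/4}$. Its variance is at most $1$, and
\[
\sum_i{\rm Var}\,f_i=4\tau(1-\tau)\sum_{j\in S}P_{jj}(1-P_{jj})\ge cn,\qquad\sum_i(\Ex f_i)^2\le n.
\]
So at least $cn$ indices have ${\rm Var}\,f_i\ge c$ and $|\Ex f_i|\le C$. For them the Berry--Esseen theorem gives $\Prob(|f_i|\le b)\ge c$. As $\gamma-\alpha-6b>b$, it follows that $|F_6(\sigma^\tau)|\ge cn$ with probability at least $c$. Apply McDiarmid's inequality to the Hamming distance from the set of states with $|F_6|\ge cn$. With probability tending to one, $\sigma^\tau$ is within $n^{2/3}$ of that set, and (14) gives (15).

Put $\nu=\min\{\theta'b^2/16,\rho/2\}$, and let $\tau$ run through a fixed grid from $0$ to $1-\tau_0$ with mesh at most $\nu/2$. For some choice of the labels we get a finite chain of states that starts at $\sigma^0$ and satisfies (15) throughout. Its consecutive members are at distance at most $\nu n$, and its last member has $d\le\rho n/2$.

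{\sl Following the route.} Suppose we have reached a state within $\nu n$ of one member of the chain. It is within $2\nu n$ of the next member. By (14), every state within $2\nu n$ of that member has $|F_4|\ge\theta'n/2$. While the distance to that member exceeds $\nu n$, the claim above lets us reduce it by one. By induction we come within $\nu n$ of the last member, and there $d\le\rho n$. The Theorem is proved.

\vskip 3mm
Theorem 3 gives no useful bound on the time of convergence from a distant state. It also makes no claim about cycles of the parallel dynamics, or of a fixed updating order, away from the patterns.

\vskip 3mm
{\bf 2).} We turn to the size of $\gamma_*$. For $\alpha=1/2$ the equation for $q_*$ reads $q(1-q)=1/64$, so
\[
\gamma_*(1/2)=(4+\sqrt{15}-\sqrt3)/8\approx0.768.
\]
In general the equation can be written as $4(1-q)=\alpha^\alpha(1-\alpha)^{1-\alpha}((1-q)/q)^\alpha$. As $\alpha\to0$ it gives $q_*=\frac34+\frac\alpha4\ln\frac{3e}\alpha+o(\alpha)$. As $\alpha\to1$ it gives $1-q_*\sim e^{-1}(1-\alpha)\,4^{-1/(1-\alpha)}$. Hence
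\[
\gamma_*=\frac\alpha2\ln\frac{3e}\alpha+o(\alpha)\quad(\alpha\to0),\qquad
1-\gamma_*\sim\sqrt{\frac{3(1-\alpha)}e}\;2^{-1/(1-\alpha)}\quad(\alpha\to1). \tag{16}
\]
At small load, then, a very small negative diagonal suffices. The next theorem shows that the first formula in (16) cannot be improved by more than its logarithmic factor. The proof adapts the energy barrier argument that Newman~\cite{New} gave for the Hebb matrix.

\vskip 5mm
{\bf Theorem 4}

There is $\alpha_0>0$ such that, if $\alpha<\alpha_0$ and $\gamma<\alpha$, then w.h.p. the network has a spurious fixed point.

{\sl The proof of Theorem 4:} By (A) and a union bound, there is an absolute constant $0<\rho<1/5$ with the following property. If $\alpha<\rho/10$, then w.h.p. $X^TX\ge\frac n2I$, and any $\lfloor\rho n\rfloor$ rows of $X$ form a matrix of norm at most $\sqrt n/5$. Then $\|P_{SS}\|<1/8$ whenever $|S|=\lfloor\rho n\rfloor$.

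Let $v=\frac12(\xi^{(1)}+\xi^{(2)}+\xi^{(3)})$, $\chi={\rm sign}\,v$ and $\zeta_i=\xi^{(1)}_i\xi^{(2)}_i\xi^{(3)}_i$. Then $\chi=v-\zeta/2$ and $\chi_iv_i\ge1/2$. By Chebyshev's inequality, w.h.p. $\|X^T\zeta\|^2\le2\alpha n^2$, and so $\|P\zeta\|^2\le4\alpha n$. For $\sigma=\chi-2\chi_S$ with $|S|=\lfloor\rho n\rfloor$ we get
\[
n\big(E(\sigma)-E(\chi)\big)=4\chi_S\cdot P\chi-4\chi_S\cdot P\chi_S\ge2|S|-4\sqrt{\alpha n|S|}-|S|/2>0.
\]
The minimum of $E$ over the Hamming ball of radius $\lfloor\rho n\rfloor$ around $\chi$ is therefore attained in its interior. It is a local minimum, so it has $u_i\ge P_{ii}>\gamma$ for all $i$. It is not in $\M$, because w.h.p. $d(\chi)>n/5$. The Theorem is proved.

\vskip 3mm
{\bf 3).} Let $\gamma_c(\alpha)$ be the infimum of those $\gamma<1$ for which w.h.p. there is no spurious fixed point. Theorems 1, 2 and 4 give
\[
2\alpha-1\le\gamma_c(\alpha)\le\gamma_*(\alpha)<1\quad(0<\alpha<1),\qquad\gamma_c(\alpha)\ge\alpha\quad(\alpha<\alpha_0).
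\]
The range of loads cannot be extended: once the patterns span $\mathbb R^n$ we have $P=I$, and no state is distinguished from any other. We do not claim that $\gamma_c=\gamma_*$, and the exact value of $\gamma_c$ remains open.

\end{document}
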